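# Tight Bounds for Translating Regular Transducer Expressions into Reversible Transducers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regular transducer expressions (RTEs) specify regular word functions, and reversible two-way transducers (2RFTs) implement them. Dartois, Gastin, Govind and Krishna translate an RTE of size $n$ and width $w$ into a 2RFT with $2^{O(n^{2w})}$ states. We lower this to $2^{O(n^{w})}$ and prove matching lower bounds.

In terms of size alone, the optimal number of states is $2^{\Theta(n)}$ without Hadamard product and chained star, $2^{2^{\Theta(n)}}$ without chained star, and $2^{2^{2^{\Theta(n)}}}$ in general. In particular, full RTEs have no doubly exponential translation. The lower bounds hold over a binary alphabet, even for nondeterministic two-way transducers. They are obtained by reduction from a recent lower bound for one-way liveness.

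## 1 Introduction

Regular word functions, like regular languages, can be described by machines, by logic and by expressions. Engelfriet and Hoogeboom [7] showed that deterministic two-way transducers and MSO transductions define the same functions. Equivalent expression languages were given in [2, 6]. To run an expression one compiles it into a machine, and reversible transducers are a convenient target because they compose at polynomial cost [3]. We determine how large that machine has to be.

The operators of RTEs fall into three groups.

- The *rational* operators are sum, Cauchy product and Kleene star. The last two also have reverse versions.
- The *Hadamard product* $f\odot g$ applies both $f$ and $g$ to the whole input.
- The *chained star*, or *$k$-star*, $[e,f]^{k\star}$ cuts the input into factors from $L(e)$ and applies $f$ to every block of $k$ consecutive factors. It also has a reverse version.

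Dartois, Gastin, Govind and Krishna [4] introduced the globally unambiguous semantics of RTEs. They compute it with a 2RFT having $2^{O(|h|^{2\cdot\mathsf{width}(h)})}$ states, where the width measures how often an input position is read. We know of no later improvement.

**Our Contributions.**

1. **A smaller transducer.** We construct a 2RFT with $2^{O(|h|^{\omega(h)})}$ states. The *reduced width* $\omega(h)$ is at most $\mathsf{width}(h)$, with equality when there is no chained star. We test unambiguity without squaring an automaton, and we parse one layer of the expression at a time.

2. **Matching lower bounds.** The construction is optimal up to the constants hidden in the table below. This holds for constant width and also for widths growing up to exponentially with the size.

3. **A third exponential is necessary.** The abstract of [4] describes its bound as doubly exponential in $|h|$. This is so when the width is polynomial, but nested chained stars make the width exponential. We show that no construction is doubly exponential on all RTEs. The theorem of [4], which is stated in terms of width, is not contradicted.

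In the table, $n$ is the size and $\gamma>0$ is an absolute constant. The last column gives the worst-case size of a smallest 2RFT.

| Expressions | Upper bound from [4] | Optimal size |
|---|---|---|
| no Hadamard product, no chained star | $2^{O(n^2)}$ | $2^{\Theta(n)}$ |
| fixed width $w$ | $2^{O(n^{2w})}$ | $2^{\Theta(n^w)}$ |
| no chained star, width $w\le\gamma n$ | $2^{O(n^{2w})}$ | $2^{(\Theta(n/w))^w}$ |
| no chained star | $2^{2^{O(n\log n)}}$ | $2^{2^{\Theta(n)}}$ |
| reduced width $w\le 2^{\gamma n}$ | $2^{O(n^{2\cdot\mathsf{width}})}$ | $2^{(\Theta(n))^w}$ |
| all RTEs | $2^{2^{2^{O(n)}}}$ | $2^{2^{2^{\Theta(n)}}}$ |

**Related Work.** Our construction takes three ideas from [4]: bracketed parsings, the separation of parsing from evaluation, and the use of $k$ overlapping runs for a $k$-star. It also relies on the closure properties proved in [3]. The lower bound in [4] is singly exponential and concerns one-way parsers only. The DReX system [1] evaluates expressions without building a transducer.

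Our lower bounds start from the one-way liveness language of Sakoda and Sipser [13]. Two recent preprints of OpenAI prove exponential lower bounds for its complement on nondeterministic two-way automata [11], and for the language itself on deterministic ones [12]. Both use alphabets that grow with the number of vertices. We use [11] as a black box. Our part is to encode liveness on very many vertices with a short expression over two letters.

Writing paths as sequences of addresses, and comparing addresses with intersections, goes back to work on extended regular expressions [8, 9, 10]. In particular, Gelade [9] proved a doubly exponential lower bound for translating expressions with intersection into *one-way* deterministic automata. The main new gadget here uses a 2-star to double the length of the addresses, at constant additive cost in size.

**Structure of the paper.** Section 2 collects the tools on automata. Section 3 recalls RTEs and states the results. Sections 4, 5 and 6 treat the three groups of operators. Each gives a step of the construction and then the corresponding gadgets for the lower bound. Section 7 combines them.

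## 2 Automata and Transducers

**Machines.** An NFA is a one-way nondeterministic automaton, possibly with several initial states. Removing $\varepsilon$-transitions from an NFA adds no state.

We use the two-way model of [3, 4]. The input $u$ is presented as ${\vdash}u{\dashv}$, and each state is either *forward* or *backward*. A transition $(p,a,q)$ reads a cell containing $a$ and outputs a word. It leaves the cell to the right if $q$ is forward, and to the left otherwise. A run starts on $\vdash$ in the initial state, which is the only forward state that can read $\vdash$. It accepts by leaving $\dashv$ to the right, which is possible only in a final state.

Such a machine is a 2NFT. It is a 2DFT if every letter induces a partial function on states. It is a 2RFT if every letter induces a partial injection and there is a single final state.

**Theorem 1** ([3, Theorems 1–4]). *The following constructions are effective, and the bounds do not depend on the alphabets.*

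- *(a) The composition of 2RFTs with $s_1$ and $s_2$ states is computed by a 2RFT with $s_1s_2$ states.*
- *(b) A deterministic or co-deterministic one-way transducer with $s$ states has an equivalent 2RFT with at most $36s^2$ states.*
- *(c) A 2DFT with $s$ states has an equivalent 2RFT with $2^{O(s^2)}$ states.*

The bound in (c) comes from the proof in [3], which applies (a) and (b) to machines with $2^{s^2+s}$, $s!$ and $s$ states.

**Two constructions.** Let $\Delta$ be a set of markers disjoint from $\Sigma$. A word in $(\Sigma\cup\Delta)^*$ *lies over* $u\in\Sigma^*$ if erasing its markers gives $u$. The next lemma is where the square in the bound of [4] disappears.

**Lemma 2.** *Let $\mathcal A$ be an NFA with $s$ states over $\Sigma\cup\Delta$. There is a 2RFT with $2^{O(s)}$ states which accepts $u$ if and only if exactly one word of $L(\mathcal A)$ lies over $u$, and which then outputs this word.*

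*Proof.* Let $u=a_1\cdots a_\ell$. A word over $u$ is written uniquely as $x_1a_1\cdots x_\ell a_\ell x_{\ell+1}$ with $x_i\in\Delta^*$. Let $B_i$ be the set of states from which $\mathcal A$ accepts some word over $a_{i+1}\cdots a_\ell$. The set $B_\ell$ does not depend on $u$, and $B_{i-1}$ is determined by $a_i$ and $B_i$. Hence a co-deterministic one-way transducer with $2^s+2$ states maps $u$ to $(a_1,B_1)\cdots(a_\ell,B_\ell)$.

A deterministic one-way transducer reads this word. It stores a set $I$ of states, at first the initial states of $\mathcal A$. On the letter $(a,B)$ it considers
$$X=\{x\in\Delta^*\mid \text{some path labelled } xa \text{ leads from } I \text{ to } B\}.$$
If $X=\{x\}$, it outputs $xa$ and replaces $I$ by the set of states reached from $I$ by $xa$. Otherwise it blocks. On $\dashv$, let $X$ be the set of $x\in\Delta^*$ leading from $I$ to a final state. The transducer accepts if $X$ is a singleton, and outputs its element.

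Suppose it has read $i$ letters and produced $\beta$. By induction on $i$, every word of $L(\mathcal A)$ over $u$ starts with $\beta$, and $I$ is the set of states reached by $\beta$. So the next set $X$ consists exactly of the values of $x_{i+1}$ in the accepted words over $u$. This proves correctness. The size follows from Theorem 1(a,b). ∎

**Lemma 3.** *Let $\mathcal T_1,\dots,\mathcal T_r$ be 2RFTs with at most $s$ states each, and let $[_i$ and $]_i$ be fresh brackets. There is a 2RFT with at most $rs+3$ states that maps a list $[_{i_1}u_1]_{i_1}\cdots[_{i_p}u_p]_{i_p}$ to $\mathcal T_{i_1}(u_1)\cdots\mathcal T_{i_p}(u_p)$, and rejects it if one of these values is undefined.*

*Proof.* Delete the transitions that leave $\vdash$ to the left, since no accepting run uses them. Take the disjoint union of the machines, renaming the endmarkers of $\mathcal T_i$ to $[_i$ and $]_i$. Add forward states $q_I,q,q_F$ and transitions $(q_I,\vdash,q)$ and $(q,\dashv,q_F)$ with empty output. Finally, make $q$ the source of the initial transition and the target of the accepting transition of each $\mathcal T_i$. Every letter still induces a partial injection, and the machine runs $\mathcal T_{i_j}$ on each $u_j$ in turn. ∎

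**Liveness.** For a finite set $C$, let $\mathcal R_C$ be the alphabet of all binary relations on $C$. A word $R_1\cdots R_p$ is *live* if there are $t_0,\dots,t_p\in C$ with $(t_{i-1},t_i)\in R_i$ for all $i$. Otherwise it is *dead*. The empty word is live.

**Theorem 4** (OpenAI [11, Theorem 1.1]). *Let $|C|\ge2$. Every nondeterministic two-way automaton recognizing the dead words over $\mathcal R_C$ has at least $\frac12\,2^{\lfloor(|C|-2)/127\rfloor}-1$ states.*

In this theorem the head starts on the left endmarker. It may move left, move right or stay, without crossing an endmarker. A run accepts on reaching an accepting state.

**Lemma 5.** *There is a constant $M_0$ with the following property. Let $|C|\ge M_0$ and let $\theta\colon\mathcal R_C^*\to\Sigma^*$ be a non-erasing morphism. If a 2NFT accepts $\theta(x)$ exactly when $x$ is dead, then it has at least $2^{|C|/128}$ states.*

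*Proof.* Let the 2NFT have $s$ states. Keep its states and its transitions on the endmarkers, and forget the outputs. Put a transition $(p,R,q)$ if the machine, entering $\theta(R)$ in state $p$, can first leave this factor in state $q$. The directions of $p$ and $q$ determine the sides of entry and exit. The resulting automaton recognizes the dead words.

To match the conventions of Theorem 4, redirect the accepting transitions to one new accepting state with a stay move, and delete the other moves off the tape. Thus $s+1\ge\frac12\,2^{\lfloor(|C|-2)/127\rfloor}-1$, which gives the claim for large $|C|$. ∎

## 3 Transducer expressions and their semantics

We recall the definitions of [4]. RTEs are generated by
$$h::= e\triangleright v\mid h+h\mid h\cdot h\mid h\cdot_r h\mid h^\star\mid h_r^\star\mid h\odot h\mid[e,h]^{k\star}\mid[e,h]_r^{k\star},$$
where $e$ is a regular expression, $v$ is an output word and $k\ge1$.

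Let $\mathsf{nl}(e)$ be the number of occurrences of letters in $e$. The size of $e\triangleright v$ is $\mathsf{nl}(e)+2+\max(1,|v|)$. The size of $[e,f]^{k\star}$ and of its reverse is $\mathsf{nl}(e)+|f|+k+2$. Every other operator adds $1$ to the total size of its arguments.

### 3.1 Unambiguous semantics

The basic expression $h=e\triangleright v$ has $\mathsf{dom}(h)=\mathsf{udom}(h)=L(e)$ and constant value $v$. For the other expressions, an input $u$ has *decompositions*, each with a sequence of *calls*.

- For $f+g$, a decomposition selects one summand and calls it on $u$.
- For $f\cdot g$, it is a factorization $u=u_1u_2$. It calls $f$ on $u_1$ and then $g$ on $u_2$.
- For $f^\star$, it is a factorization $u=u_1\cdots u_p$ with $p\ge0$. It calls $f$ on $u_1,\dots,u_p$.
- For $f\odot g$ there is one decomposition. It calls $f$ and then $g$ on $u$.
- For $[e,f]^{k\star}$, it is a factorization $u=u_1\cdots u_p$ with $p\geq 0$ and all $u_i\in L(e)$. It calls $f$ on the *blocks* $u_{i+1}\cdots u_{i+k}$ for $0\le i\le p-k$.

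Factors may be empty. The reverse operators make the same calls in the opposite order.

A decomposition is *valid* if every call is on a word in the domain of the called expression. The set $\mathsf{dom}(h)$ consists of the words with a valid decomposition. A word $u$ is in $\mathsf{udom}(h)$ if it has exactly one valid decomposition, and each of its calls is on a word in the $\mathsf{udom}$ of the called expression. In that case $[\![h]\!]^U(u)$ is the concatenation of the values of the calls. A *2RFT for $h$* is one that computes the partial function $[\![h]\!]^U$, whose domain is $\mathsf{udom}(h)$.

### 3.2 Width and weight

The table defines the width of [4], the *reduced width* $\omega$ and the *weight* $N$. Reverse operators are treated like their forward versions.

| $h$ | $\mathsf{width}(h)$ | $\omega(h)$ | $N(h)$ |
|---|---|---|---|
| $e\triangleright v$ | $1$ | $1$ | $\mathsf{nl}(e)+2$ |
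| $f+g,\ f\cdot g$ | $\max(\mathsf{width}(f),\mathsf{width}(g))$ | $\max(\omega(f),\omega(g))$ | $N(f)+N(g)+1$ |
| $f^\star$ | $\mathsf{width}(f)$ | $\omega(f)$ | $N(f)+1$ |
| $f\odot g$ | $\mathsf{width}(f)+\mathsf{width}(g)$ | $\omega(f)+\omega(g)$ | $N(f)N(g)$ |
| $[e,f]^{k\star}$ | $2+k\,\mathsf{width}(f)$ | $1+k\,\omega(f)$ | $(\mathsf{nl}(e)+2)(N(f)+2)^k$ |

**Lemma 6.** *Every RTE satisfies $2\le N(h)\le|h|^{\omega(h)}$ and $\omega(h)\le2^{|h|}$. If $h$ has width $w$ and no chained star, then $N(h)\le\min\{2^{|h|},(3|h|/w)^w\}$.*

*Proof.* We use structural induction. The bounds $N(h)\ge2$ and $\omega(h)\le2^{|h|}$ are immediate, using $1+k2^{|f|}\le 2^{k+|f|}$ for a chained star.

The bound $N(h)\le|h|^{\omega(h)}$ holds for basic expressions. Rational operators preserve it because $x^j+y^j+1\le(x+y+1)^j$. The Hadamard product preserves it because $x^iy^j\le(x+y)^{i+j}$. For a chained star we have $\mathsf{nl}(e)+2\le|h|$ and $N(f)+2\le(|f|+2)^{\omega(f)}\le|h|^{\omega(f)}$, so $N(h)\le|h|^{1+k\omega(f)}$.

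Let $b(n,w)$ count the nonempty subsets of size at most $w$ of an $n$-element set. Considering disjoint ground sets gives
$$b(n_1,w)+b(n_2,w)+1\le b(n_1+n_2+1,w),$$
$$b(n_1,w_1)\,b(n_2,w_2)\le b(n_1+n_2,w_1+w_2).$$
Without chained star, induction therefore gives $N(h)\le b(|h|,w)$, and also $w\le|h|$. The standard estimate $b(n,w)\le\min\{2^n,(3n/w)^w\}$ finishes the proof. ∎

**Lemma 7.** *The language $\mathsf{dom}(h)$ has an NFA with at most $N(h)$ states. If $h$ is a chained star and $\bullet$ is a fresh marker, the same holds for the language*
$$V_h=\{u_1{\bullet}\cdots u_p{\bullet}\mid u_1\cdots u_p\text{ is a valid decomposition for }h\}.$$

*Proof.* We use induction on $h$. For a basic expression take the Glushkov automaton $\mathcal A_e$. It has $\mathsf{nl}(e)+1$ states, and its initial state $q_0$ has no incoming transition. The usual constructions for union, concatenation, star and intersection handle all other operators except chained stars.

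Let $h$ be $[e,f]^{k\star}$ or its reverse. Complete the NFA for $\mathsf{dom}(f)$ with a rejecting sink, which we also declare initial. Add a separate accepting sink $\top$.

The NFA for $V_h$ has states $(q,p_1,\dots,p_k)$, where $q$ is a state of $\mathcal A_e$ and the $p_i$ are states of the extended automaton. It starts in some $(q_0,\top,\dots,\top,p)$ with $p$ initial. On a letter of $\Sigma$, every component takes a transition. On $\bullet$, it requires $q$ and $p_1$ to be accepting, and moves to some $(q_0,p_2,\dots,p_k,p)$ with $p$ initial. A state is final if $q=q_0$.

The first component checks that the input belongs to $(L(e)\bullet)^*$. The run started before $u_{i+1}$ is tested after $u_{i+k}$ if this factor exists, and is never tested otherwise. So the language is $V_h$, and there are at most $(\mathsf{nl}(e)+1)(N(f)+2)^k$ states. Replacing $\bullet$ by $\varepsilon$ gives an NFA for $\mathsf{dom}(h)$. ∎

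### 3.3 Main results

All constants in the next two theorems are absolute.

**Theorem 8.** *For every RTE $h$, one can construct a 2RFT for $h$ with $2^{O(N(h))}$ states. This number is at most*

1. *$2^{O(|h|^{\omega(h)})}$, and hence $2^{O(|h|^{\mathsf{width}(h)})}$, in general;*
2. *$2^{O((3|h|/w)^w)}$ and $2^{O(2^{|h|})}$, if $h$ has width $w$ and no chained star;*
3. *$2^{O(|h|)}$, if $h$ has neither Hadamard product nor chained star.*

**Theorem 9.** *There is $\gamma>0$ such that the following holds over a binary input alphabet, for all sufficiently large $n$.*

1. *For every integer $1\le w\le2^{\gamma n}$, there is an RTE $h$ with $|h|\le n$, $\omega(h)\le w$ and $\mathsf{width}(h)\le w+1$, such that every 2NFT with domain $\mathsf{udom}(h)$ has at least $2^{(\gamma n)^w}$ states.*
2. *For every integer $1\le w\le\gamma n$, there is an RTE $h$ without chained star, with $|h|\le n$ and width $w$, such that every 2NFT with domain $\mathsf{udom}(h)$ has at least $2^{(\gamma n/w)^w}$ states.*

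**Corollary 10.** *For expressions of size at most $n$, the worst-case size of a smallest 2RFT is $2^{\Theta(n)}$ without Hadamard product and chained star, $2^{2^{\Theta(n)}}$ without chained star, and $2^{2^{2^{\Theta(n)}}}$ in general.*

*Proof.* The upper bounds follow from Theorem 8 and $\omega(h)\le2^{|h|}$. For the lower bounds, take $w=1$ and $w=\lfloor\gamma n/2\rfloor$ in Theorem 9(2), and $w=\lfloor2^{\gamma n}\rfloor$ in Theorem 9(1). ∎

## 4 Rational functions with reverse products

### 4.1 Parsing and evaluation

Call an expression *atomic* if it is basic, a Hadamard product or a chained star, possibly reversed. Any other expression $h$ is a tree of rational operators, possibly reversed, with atomic leaves $g_1,\dots,g_r$. We call this tree the *top layer* of $h$.

The *parts* of a non-atomic expression are the leaves of its top layer. The parts of an atomic expression are its RTE arguments, so a basic expression has none. We build a 2RFT for $h$ from 2RFTs for its parts.

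**Lemma 11.** *Let $h$ be basic or non-atomic. If its parts have 2RFTs with at most $s\ge1$ states, then $h$ has a 2RFT with $2^{O(N(h))}s$ states.*

*Proof.* For $h=e\triangleright v$, determinize $\mathcal A_e$, output $v$ at the end, and apply Theorem 1(b).

Let $h$ be non-atomic. Its top layer has at most $N(h)$ nodes. Give each node $f$ its own brackets, and define its language $P_f$ of *parsings* by
$$[_f\,\mathsf{dom}(f)\,]_f,\qquad [_f\,(P_{f'}\cup P_{f''})\,]_f,\qquad [_f\,P_{f'}P_{f''}\,]_f,\qquad [_f\,P_{f'}^*\,]_f$$
for a leaf, a sum, a product and a star respectively. Here $f'$ and $f''$ are the children of $f$. By Lemma 7, and with at most three more states per node, $P_h$ has an NFA with at most $4N(h)$ states.

By induction, $u$ has a parsing in $P_f$ if and only if $u\in\mathsf{dom}(f)$. At an inner node, the parsings over $u$ correspond bijectively to the choices of a valid decomposition together with a parsing for each call. So $u$ has exactly one parsing if and only if it has exactly one valid decomposition and each call has exactly one parsing. A second induction shows that $u\in\mathsf{udom}(h)$ if and only if

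- exactly one $\alpha\in P_h$ lies over $u$, and
- every leaf factor $[_{g_i}x]_{g_i}$ of $\alpha$ satisfies $x\in\mathsf{udom}(g_i)$.

The value $[\![h]\!]^U(u)$ is then obtained by reversing the order of the children at every reverse node, and concatenating the values of the leaf factors.

We compute this in three stages. First, Lemma 2 checks that $\alpha$ is unique and produces it, with $2^{O(N(h))}$ states.

Second, for each reverse node $f$, a 2DFT reverses the list of children inside every factor $[_f\cdots]_f$ and copies the rest. It runs to $]_f$ and then moves left. At each opening bracket of a child, it copies that child, returns to the opening bracket, and continues leftwards. Back at $[_f$, it skips to $]_f$ and resumes copying. Brackets of the same node are never nested, so a constant number of states suffices. By Theorem 1(a,c), all these machines compose into a 2RFT with $2^{O(N(h))}$ states.

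Third, we erase the brackets of the inner nodes and apply Lemma 3 to the 2RFTs for the leaves. This uses $O(N(h)s)$ states. Composing the three stages proves the lemma. ∎

### 4.2 Comparators

The witnesses for the lower bounds are first built over the alphabet
$$\Sigma_0=\{0,1,\mathtt a,\mathtt b,\mathtt c,\langle,\rangle,\diamond,\#\}.$$
Put $A=\Sigma_0\setminus\{\#\}$, and let $Z=A^*\#A^*$ be the set of words with exactly one $\#$. Both have regular expressions of constant size. A regular expression $e$ used as an RTE stands for $e\triangleright\varepsilon$.

A *comparator* is a pair $(E,C)$ of an RTE and a finite set $C\subseteq(A\setminus\{\diamond\})^+$ of *addresses*, such that
$$tzt'\in\mathsf{dom}(E)\iff t=t'\qquad\text{for all }t,t'\in C\text{ and }z\in Z.$$
It is *strict* if $\mathsf{dom}(E)\subseteq Z$.

**Lemma 12.** *Let $(E,C)$ be a strict comparator with $|C|\ge M_0$. There is an RTE $h$ over $\{0,1\}$ of size $O(|E|)$ such that every 2NFT with domain $\mathsf{udom}(h)$ has at least $2^{|C|/128}$ states. It has the same width and reduced width as $E$, and has a chained star only if $E$ does.*

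*Proof.* Encode $R\in\mathcal R_C$ by listing its pairs in some fixed order:
$$\psi(R)=\Big(\prod_{(t,t')\in R}t\diamond t'\Big)\#.$$
Consider the expression
$$G=\varepsilon+(A^*\diamond)\cdot(E\cdot\diamond)^\star\cdot(A^*\#).$$

Let $p\ge1$. Matching $\psi(R_1\cdots R_p)$ against $G$ amounts to selecting occurrences of $\diamond$. The first must lie in $\psi(R_1)$, the last in $\psi(R_p)$, and the factor between two consecutive ones must be in $\mathsf{dom}(E)$. By strictness, exactly one occurrence is selected in each $\psi(R_i)$. It designates a pair $(t_i,t_i')\in R_i$.

The factor between two consecutive selected occurrences is $t_i'zt_{i+1}$ with $z\in Z$. It is in $\mathsf{dom}(E)$ if and only if $t_i'=t_{i+1}$. Hence $\psi(x)\in\mathsf{dom}(G)$ if and only if $x$ is live. This also holds for $x=\varepsilon$.

Fix an injective coding $\kappa\colon\Sigma_0\to\{0,1\}^4$, and obtain $\kappa(G)$ by replacing each letter with its code. Since $\kappa$ is injective on words, structural induction gives $\mathsf{dom}(\kappa(G))=\kappa(\mathsf{dom}(G))$. Let
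$$h=\kappa(G)+\big((0+1)^*\triangleright\varepsilon\big).$$
The second summand is defined and unambiguous on every word, so $\mathsf{udom}(h)=\{0,1\}^*\setminus\mathsf{dom}(\kappa(G))$. Now apply Lemma 5 with $\theta=\kappa\circ\psi$. ∎

It remains to build small strict comparators with many addresses. Fix $m\ge2$. The *digits* are the words $\overline i=01^i0$ for $1\le i\le m$. Let $D=01^*0$. No word of $D$ is a proper prefix or a proper suffix of another.

**Lemma 13.** *There is a regular expression $Q_m$ of size $O(m)$ that forms a strict comparator with the $m$ digits as addresses.*

*Proof.* Let $X_1=10Z01$, $X_{j+1}=1(0Z0+X_j)1$ and $Q_m=0X_m0$. Then $L(Q_m)=\bigcup_{i\le m}\overline i\,Z\,\overline i$. A word starts with at most one digit and ends with at most one digit, which gives the claim. ∎

## 5 Hadamard product

**Lemma 14.** *If $f$ and $g$ have 2RFTs with at most $s$ states, then $f\odot g$ has a 2RFT with $O(s)$ states.*

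*Proof.* A 2DFT of constant size maps $u$ to $[_1u]_1[_2u]_2$. Make it reversible by Theorem 1(c), and compose it with the machine of Lemma 3. ∎

In a comparator, each Hadamard product lets us compare one more digit.

**Lemma 15.** *From a comparator $(E,C)$ one obtains a strict comparator with $m|C|$ addresses and size $|E|+O(m)$. The width and the reduced width increase by one, and no chained star is added.*

*Proof.* Take $E'=Q_m\odot(D\cdot E\cdot D)$, with the addresses $\overline i\,t\,\overline i$ for $i\le m$ and $t\in C$. Its domain is contained in $L(Q_m)\subseteq Z$.

Consider the word $\overline i\,t\,\overline i\;z\;\overline j\,t'\,\overline j$ with $z\in Z$. It is in $L(Q_m)$ if and only if $i=j$. It is in $\mathsf{dom}(D\cdot E\cdot D)$ if and only if $t\,(\overline i\,z\,\overline j)\,t'\in\mathsf{dom}(E)$, that is, if and only if $t=t'$. ∎

## 6 $k$-star operator and its reverse

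### 6.1 Parsing and evaluation

**Lemma 16.** *Let $h$ be $[e,f]^{k\star}$ or its reverse. If $f$ has a 2RFT with at most $s$ states, then $h$ has a 2RFT with $2^{O(N(h))}s$ states.*

*Proof.* Apply Lemma 2 to the NFA for $V_h$ from Lemma 7. The resulting 2RFT checks that the input has exactly one valid decomposition, and outputs it as $u_1{\bullet}\cdots u_p{\bullet}$.

Next, a 2DFT with $O(k)$ states outputs the bracketed list of blocks. At the start of each factor it checks that at least $k$ markers remain, and finishes if they do not. Otherwise it returns to the start of that factor, copies $k$ factors without their markers, and walks back to the start of the second of them. By Theorem 1(c), it has an equivalent 2RFT with $2^{O(k^2)}$ states, and $k^2\le4^k\le N(h)$.

For the reverse operator, we then reverse the list with a machine of constant size, as in Lemma 11. Finally, Lemma 3 applies the 2RFT for $f$ to each block. ∎

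### 6.2 Comparing many digits with one $k$-star

Lemma 15 spends size $O(m)$ on each digit. A chained star lets one copy of $Q_m$ compare many digits. To nest chained stars afterwards, we need comparators that also recognize where an address ends.

A comparator $(E,C)$ is *delimiting* if it satisfies two further conditions.

- **(D1)** $C\subseteq\mathsf{dom}(E)$.
- **(D2)** Let $t\in C$ and $x\in\mathsf{dom}(E)\cap A^*$. If one of the words $\langle x\rangle$ and $\langle t\rangle$ is a prefix or a suffix of the other, then $x=t$.

**Lemma 17.** *For every $k\ge1$ there is a delimiting comparator with $m^{k+1}$ addresses, size $O(m+k)$, reduced width $k+1$ and width $k+2$.*

*Proof.* The addresses are the words $\overline{i_0}\,\mathtt a\,\overline{i_1}\cdots\overline{i_k}\,\mathtt b\,\overline{i_0}$. Let
$$e=D+D\,\mathtt b\,Q_m\,\mathtt a\,D,\qquad E=D\mathtt aD^*\mathtt bD+(D\mathtt a)\cdot[e,Q_m]^{k\star}\cdot(\mathtt bD).$$
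The size and the two widths are as stated.

Every word of $L(Q_m)$ contains $\#$, so $\mathsf{dom}(E)\cap A^*=D\mathtt aD^*\mathtt bD$. This language contains all addresses, and its words contain neither $\langle$ nor $\rangle$. Hence (D1) and (D2) hold.

Let $t$ and $t'$ be addresses with digits $i_0,\dots,i_k$ and $j_0,\dots,j_k$, and let $z\in Z$. Then $tzt'\in\mathsf{dom}(E)$ if and only if
$$y=\overline{i_1}\cdots\overline{i_k}\;\mathtt b\,\overline{i_0}\,z\,\overline{j_0}\,\mathtt a\;\overline{j_1}\cdots\overline{j_k}$$
is in the domain of the $k$-star.

In a factorization of $y$ over $L(e)$, one factor contains $\#$ and all the others are in $D$. The factor containing $\#$ starts with a word of $D\mathtt b$ and ends with a word of $\mathtt aD$. These two letters must be the first $\mathtt b$ and the last $\mathtt a$ of $y$. So the only candidate is
$$\overline{i_1}\;\big|\;\cdots\;\big|\;\overline{i_{k-1}}\;\big|\;\overline{i_k}\,\mathtt b\,\overline{i_0}\,z\,\overline{j_0}\,\mathtt a\,\overline{j_1}\;\big|\;\overline{j_2}\;\big|\;\cdots\;\big|\;\overline{j_k}.$$
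Its middle factor is in $L(e)$ if and only if $i_0=j_0$. It has $2k-1$ factors and therefore $k$ blocks. The $\ell$-th block belongs to $\overline{i_\ell}\,Z\,\overline{j_\ell}$, so it is in $L(Q_m)$ if and only if $i_\ell=j_\ell$. Thus the candidate is a valid decomposition if and only if $t=t'$. ∎

### 6.3 Doubling the addresses

A 2-star can run one comparator on two overlapping factors, and so compare two pairs of addresses. The difficulty is to force the cuts between factors to the right places. Over a fixed alphabet, a regular expression of constant size cannot tell the separators of one nesting level from those of all deeper levels.

We therefore let the single occurrence of the inner comparator do both jobs. It is called on four blocks. Two calls locate the cuts, using (D2), and the other two compare addresses.

**Lemma 18.** *From a delimiting comparator $(E,C)$ one obtains a delimiting comparator $(E',C')$ with*
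$$|C'|=|C|^2,\quad|E'|=|E|+O(1),\quad\omega(E')=2\omega(E)+1,\quad\mathsf{width}(E')=2\,\mathsf{width}(E)+2.$$

*Proof.* Let $C'=\{\mathtt a\langle t_1\rangle\mathtt c\langle t_2\rangle\mathtt b\mid t_1,t_2\in C\}$. By (D1) and (D2), such a word determines $t_1$ and $t_2$, so $|C'|=|C|^2$. Define
$$e=\mathtt a+\mathtt b+\mathtt c+\langle A^*\rangle+\mathtt cZ\mathtt c,$$
$$F=\big((\mathtt a+\mathtt c+\varepsilon)\langle\,\big)\cdot E\cdot\big(\,\rangle(\mathtt b+\mathtt c+\varepsilon)\big),\qquad E'=[e,F]^{2\star}.$$
The size and the two widths are as stated. For $\lambda\in\{\mathtt a,\mathtt c,\varepsilon\}$ and $\rho\in\{\mathtt b,\mathtt c,\varepsilon\}$ we have
$$\lambda\langle x\rangle\rho\in\mathsf{dom}(F)\iff x\in\mathsf{dom}(E).\tag{1}$$
Fix an address $T=\mathtt a\langle t_1\rangle\mathtt c\langle t_2\rangle\mathtt b$.

*Claim. Let $y=u_1\cdots u_p$ be a valid decomposition for $E'$.*

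- *(L) Suppose that $y\rangle$ and $T$ are prefixes of a common word. Then either $y=T$, or $u_1=\mathtt a$, $u_2=\langle t_1\rangle$ and $u_3$ contains $\#$.*
- *(R) Suppose that $\langle y$ and $T$ are suffixes of a common word. Then either $y=T$, or $u_p=\mathtt b$, $u_{p-1}=\langle t_2\rangle$ and $u_{p-2}$ contains $\#$.*

We prove (L). No factor is empty. If $u_1\cdots u_j$ is a prefix of $T$ followed in $T$ by a letter other than $\rangle$, then $u_{j+1}$ exists and starts with this letter.

Thus $u_1$ starts with $\mathtt a$, which forces $u_1=\mathtt a$. Next, $u_2$ starts with $\langle$, so $u_2=\langle x\rangle$ with $x\in A^*$. Applying (1) to the block $u_1u_2$ gives $x\in\mathsf{dom}(E)$, and then $x=t_1$ by (D2).

Now $u_3$ starts with $\mathtt c$. Either it contains $\#$ and we are done, or $u_3=\mathtt c$. In the second case, the same argument applied to the block $u_3u_4$ gives $u_4=\langle t_2\rangle$, and then $u_5=\mathtt b$. No word of $\mathsf{dom}(F)$ starts with $\mathtt b$, so there is no block $u_5u_6$. Hence $p=5$ and $y=T$.

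Statement (R) follows by the same argument read from right to left, exchanging $\mathtt a$ with $\mathtt b$ and $\langle$ with $\rangle$. This proves the claim.

*Conditions (D1) and (D2).* The factorization $\mathtt a\mid\langle t_1\rangle\mid\mathtt c\mid\langle t_2\rangle\mid\mathtt b$ of $T$ is valid, by (1) and condition (D1) for $E$. This gives (D1) for $E'$. If $y\in\mathsf{dom}(E')$ contains no $\#$, the second alternatives of (L) and (R) are impossible. This gives (D2) for $E'$.

*Comparison.* Let $T'=\mathtt a\langle t_1'\rangle\mathtt c\langle t_2'\rangle\mathtt b$ be in $C'$, let $z\in Z$, and consider a valid decomposition of $y=TzT'$. Apply (L) with $T$ and (R) with $T'$. Since $y$ differs from $T$ and $T'$, both $u_3$ and $u_{p-2}$ contain $\#$. There is only one $\#$, so $p=5$ and the decomposition is
$$\mathtt a\;\big|\;\langle t_1\rangle\;\big|\;\mathtt c\langle t_2\rangle\mathtt b\;z\;\mathtt a\langle t_1'\rangle\mathtt c\;\big|\;\langle t_2'\rangle\;\big|\;\mathtt b.$$

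It remains to see when this factorization is valid. All five factors are in $L(e)$. The first and last blocks are in $\mathsf{dom}(F)$ by (1) and (D1). The other two blocks have the forms $\langle t_1z_1t_1'\rangle\mathtt c$ and $\mathtt c\langle t_2z_2t_2'\rangle$ with $z_1,z_2\in Z$. By (1), they are both in $\mathsf{dom}(F)$ if and only if $t_1=t_1'$ and $t_2=t_2'$. Hence $TzT'\in\mathsf{dom}(E')$ if and only if $T=T'$. ∎

## 7 Optimal reversible transducers for the unambiguous semantics

**Proof of Theorem 8.** Lemmas 11, 14 and 16 give an absolute constant $K$ with the following property. If the parts of $h$ have 2RFTs with at most $s\ge1$ states, then $h$ has one with at most $2^{KN(h)}s$ states.

Apply this recursively, following at each step a part whose transducer is largest. We obtain a 2RFT for $h$ with at most
$$2^{K(N(h_0)+N(h_1)+\cdots+N(h_\ell))}$$
states, for some sequence in which $h_0=h$ and each $h_{j+1}$ is a part of $h_j$.

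A part never has greater weight than the whole expression. A part of an atomic expression has at most half its weight, because all weights are at least $2$. The parts of a non-atomic expression are atomic, so one of any two consecutive terms is atomic. Hence $N(h_{j+2})\le N(h_j)/2$, and the sum is at most $4N(h)$. The three explicit bounds follow from Lemma 6. ∎

**Proof of Theorem 9.** Throughout, let $m\ge\max(64,2M_0)$.

*Item 2.* Start with Lemma 13 and apply Lemma 15 exactly $w-1$ times. This gives a strict comparator without chained star, of width $w$ and size $O(mw)$, with $m^w$ addresses.

Lemma 12 yields an expression of size at most $K_1mw$, for an absolute constant $K_1$. It requires at least $2^{m^w/128}\ge2^{(m/128)^w}$ states. Take $m=\lfloor n/(K_1w)\rfloor$. If $\gamma$ is small enough and $w\le\gamma n$, then $m$ meets our standing assumption and $m/128\ge\gamma n/w$.

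*Item 1.* For each $1\le w\le2^m$ we build a strict comparator of size $O(m)$ with at least $(m/2)^w$ addresses. Its reduced width is at most $w$ and its width is at most $w+1$. There are three cases.

- If $w\le2$, use the comparator from item 2.

- If $3\le w\le m$, apply Lemma 17 with $k=w-2$, and then Lemma 15. The result has $m^w$ addresses, size $O(m)$, reduced width $w$ and width $w+1$.

- If $m<w\le2^m$, choose $d$ with $m/2<w/2^d\le m$, and put $k=\lfloor w/2^d\rfloor-4$. Then $d\le m$ and $1\le k\le m$. Apply Lemma 17, then Lemma 18 exactly $d$ times, and finally Lemma 15. The size is $O(m+k+d)=O(m)$. The width, which bounds the reduced width, is $2^d(k+4)-1\le w$. There are more than $m^{(k+1)2^d}$ addresses, and
$$(k+1)2^d>w-4\cdot2^d>w\,(1-8/m).$$
Since $m^{8/m}\le2$ for $m\ge64$, this gives at least $(m/2)^w$ addresses.

Lemma 12 now yields an expression of size at most $K_2m$, for an absolute constant $K_2$. It requires at least $2^{(m/2)^w/128}\ge2^{(m/256)^w}$ states. Take $m=\lfloor n/K_2\rfloor$. For small $\gamma$ and large $n$ we have $m/256\ge\gamma n$. In particular, $w\le2^{\gamma n}$ implies $w\le2^m$. ∎

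**Remark 19.** The witnesses use the fact that $\mathsf{udom}$ can express a complement. For deterministic machines, the blow-up persists when ambiguous inputs need not be rejected. By [12, Theorem 1.1], a deterministic two-way automaton with $s$ states for the live words satisfies $4(s+2)^2\ge2^{\lfloor(|C|-2)/31\rfloor}$. The simulation in Lemma 5 preserves determinism. So every 2DFT with domain $\mathsf{dom}(\kappa(G))$ has $2^{\Omega(|C|)}$ states. The bounds of Theorem 9 therefore also hold for deterministic uniformizations of the relational semantics of [4], with $\kappa(G)$ as the witness.

## 8 Conclusion

The rational operators cost one exponential, the Hadamard product a second, and the chained star a third. For fixed width $w$, the optimal number of states is $2^{\Theta(n^w)}$. Allowing irreversible or nondeterministic two-way transducers does not change these worst-case bounds.

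We have not determined the constants hidden in the $\Theta$-notation. Our witnesses are also ambiguous on some inputs, and we do not know whether expressions with $\mathsf{dom}(h)=\mathsf{udom}(h)$ admit substantially smaller transducers. Finally, it would be interesting to know whether the triply exponential bound persists for the aperiodic expressions of [5], which also use chained stars.
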